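# Quickest Transshipments at the Cost of One Feasibility Test and One Quickest Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Quickest Transshipment Problem, given supplies must reach given demands through a network with capacities and transit times, and the completion time is to be minimized. Schlöter, Skutella, and Tran solved it in $\tilde O(m^2k^5+m^3k^3+m^3n)$ time on networks with $n$ nodes, $m$ arcs, and $k$ terminals. The recent submodular function minimization algorithm of Ene and Nguyen lowers this to $\tilde O(m^2k^5+m^3k^2+m^3n)$. We give a deterministic, strongly polynomial algorithm with running time $\tilde O(m^2k^2+m^2n)$. Up to logarithmic factors, this is what the best known algorithms need to test one time horizon for feasibility and to solve one instance with a single source and a single sink.

## 1 Introduction

Flows over time describe traffic that needs time to cross a network. Each arc has a transit time and a capacity that limits its inflow rate. A basic question, for example in evacuation planning, is how soon a prescribed shipment can be completed. Throughout, $\tilde O$ hides factors polylogarithmic in the number of arcs.

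**Maximum and Quickest Flows.** Ford and Fulkerson [6] reduced the computation of a maximum flow over time to one static min-cost flow, which takes $\tilde O(m^2)$ time [16]. The Quickest Flow Problem prescribes the amount to be sent from one source to one sink and minimizes the time horizon. Lin and Jaillet [14] solved it by cost scaling. Saho and Shigeno [18] obtained the best known strongly polynomial bound, $\tilde O(m^2n)$.

**Quickest Transshipments.** With several sources and sinks, a time horizon is feasible exactly when a certain submodular function on the terminals is non-negative. Hoppe and Tardos [9] combined this criterion with Megiddo's parametric search [15] to obtain the first strongly polynomial algorithm. Schlöter and Skutella [20] showed how to construct the flow in $\tilde O(m^2k^5)$ time once the optimal horizon $\theta^*$ is known. For a single sink, Kamiyama [11] and Schlöter [19] found $\theta^*$ by a discrete Newton method.

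Schlöter, Skutella, and Tran [21] extended the Newton approach to the general problem. Their method performs $\tilde O(k^2+m)$ iterations, each with $\tilde O(1)$ submodular function minimizations and at most one quickest flow computation. Kamiyama [12] recently gave a simpler but slower variant. Anapolska et al. [1] accelerated the computation of integral solutions.

**Submodular Function Minimization.** Ene and Nguyen [4] showed that $\tilde O(k^2)$ evaluations and strongly polynomial additional work suffice to minimize a submodular function on $k$ elements. A feasibility test therefore takes $\tilde O(m^2k^2)$ time, and the method of [21] now finds $\theta^*$ in $\tilde O(m^2k^4+m^3k^2+m^3n)$ time. For submodular functions with a linear parameter, Gupta and Zhu [8] gave a weakly polynomial cutting plane algorithm.

| Algorithm | Running time |
|---|---|
| *One source and one sink* | |
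| Saho & Shigeno [18] | $\tilde O(m^2n)$ |
| *One source or one sink* | |
| Kamiyama [11], Schlöter [19] | $\tilde O(m^2k^5+m^2nk)$ |
| *General case* | |
| Hoppe & Tardos [9] (integral) | $\tilde O(m^4k^{15})$ |
| Anapolska et al. [1] (integral) | $\tilde O(m^2k^5+m^4k^2)$ |
| Schlöter, Skutella & Tran [21] | $\tilde O(m^2k^5+m^3k^3+m^3n)$ |
| [21] combined with [4] | $\tilde O(m^2k^5+m^3k^2+m^3n)$ |
| **this paper** | $\tilde O(m^2k^2+m^2n)$ |

*Table 1: Strongly polynomial bounds for computing a quickest transshipment.*

**Our Contribution.** We solve the whole problem within the time bound of a single iteration of the Newton method.

**Theorem 1.** *The minimum feasible time horizon $\theta^*$ and a transshipment over time attaining it can be computed by a deterministic, strongly polynomial algorithm in $\tilde O(m^2k^2+m^2n)$ time.*

Up to logarithmic factors, this saves a factor of at least $m$ in the general case. It also improves the single-sink bound, and for $k\le\sqrt n$ it matches the Quickest Flow bound. We prove no lower bound, but a further polynomial improvement would require a faster quickest flow algorithm or a faster feasibility test. As in [20, 21], the flow may be fractional.

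The proof has four parts.

- Section 3 gives a feasibility test whose progress is preserved when the time horizon changes, provided the earlier horizons were infeasible.
- Section 4 finds $\theta^*$ with $\tilde O(k)$ feasibility tests. All its quickest flow subproblems together use only $\tilde O(m)$ cost scaling phases.
- Section 5 carries out these $\tilde O(k)$ adaptive tests at the cost of $\tilde O(1)$ tests.
- Section 6 writes the supply vector as an exact convex combination of greedy vectors, using $\tilde O(k^2)$ evaluations. This yields the flow.

Several ingredients come from earlier work. Running one cutting plane process through all contractions is the idea of Ene and Nguyen [4]. Like Dadush, Végh, and Zambelli [2], they keep old cuts while the function increases. Contraction along thin directions appears in Jiang's work [10]. Section 3 is a variant of these methods that accepts arbitrary non-negative answers. Section 4 uses cost scaling with a moving horizon, as in [14, 18], and counts scales with Goemans' lemma, as in [21]. The recursion in Section 5 resembles Schulman's rewinding of noisy protocols [22].

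## 2 Preliminaries

The network is a digraph $(V,A)$ with capacities $u_a>0$ and transit times $\tau_a\ge0$. It has disjoint sets of sources $S^+$ and sinks $S^-$, and we write $W=S^+\cup S^-$. The supply vector $b\in\mathbb R^W\setminus\{0\}$ is non-negative on sources, non-positive on sinks, and has sum zero. By attaching new terminals and deleting isolated nodes, we may assume that no arc enters a source or leaves a sink, and that $k\le n\le 2m$.

We use the continuous time model; see [23]. Running times count arithmetic operations and comparisons. For rational input we also verify that all numbers have polynomial size.

For $S\subseteq W$, let $o^\theta(S)$ be the largest amount that can travel from $S^+\cap S$ to $S^-\setminus S$ by time $\theta$. Put $d^\theta(S)=o^\theta(S)-b(S)$. The function $d^\theta$ is submodular and vanishes on $\emptyset$ and $W$. By Klinz's criterion, $\theta$ is feasible if and only if $d^\theta\ge0$ [5, 9].

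To evaluate $d^\theta(S)$, connect a super source to $S^+\cap S$, connect $S^-\setminus S$ to a super sink, and add a return arc $a'$ from the super sink to the super source. The new arcs are uncapacitated. Original arcs cost $\tau_a$, the return arc costs $-\theta$, and the others cost zero. By [6],

$$d^\theta(S)=\max_x\ \ell_x(\theta),\qquad \ell_x(\theta):=\theta x_{a'}-\sum_{a\in A}\tau_ax_a-b(S),\tag{1}$$

where $x$ ranges over feasible circulations. Thus an evaluation takes $\tilde O(m^2)$ time, and $\theta\mapsto d^\theta(S)$ is convex, piecewise linear, and non-decreasing.

If any horizon is feasible, then so is $\bar\theta=\sum_a\tau_a+b(S^+)/\min_au_a$, because a single path can carry the entire supply by that time. One feasibility test checks this, so we assume it. Define
$$\theta(S)=\min\{\theta\ge0:d^\theta(S)\ge0\}.$$
Then $\theta^*=\max_S\theta(S)>0$. For the analysis, fix a set $S^*$ attaining this maximum.

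A *chain* $\mathcal C$ is a sequence $\emptyset=C_0\subsetneq\dots\subsetneq C_p=W$. Its *blocks* are the sets $B_i=C_i\setminus C_{i-1}$. A set $S$ *fits* $\mathcal C$ if it is a union of blocks. For such a set and $w\in\mathbb R^{p-1}$, let
$$\langle w,S\rangle=\sum_{i=1}^{p-1}w_i\bigl(\mathbf 1[B_i\subseteq S]-\mathbf 1[B_{i+1}\subseteq S]\bigr).$$
Let $f$ be submodular with $f(\emptyset)=f(W)=0$, and write $f(\mathcal C)=(f(C_1),\dots,f(C_{p-1}))$. Edmonds' greedy inequality [3], applied to the blocks, states that

$$\langle f(\mathcal C),S\rangle\le f(S)\qquad\text{whenever $S$ fits }\mathcal C.\tag{2}$$

The *greedy vector* of $f$ for an order of $W$ is the vector $y$ with $y(T)=f(T)$ for all prefixes $T$. By (2), it satisfies $y(S)\le f(S)$ for all $S$.

**Lemma 2** (Hoppe and Tardos [9]; see also [5, 23]). *Given $\theta$ and an order of $W$, one can compute in $\tilde O(km^2)$ time a flow over time with horizon $\theta$ whose net outflow from every prefix $T$ is $o^\theta(T)$.*

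For $\zeta\ge0$, let $\Lambda(\zeta)$ be the set of numbers $|\lambda_0\zeta+\sum_a\lambda_a\tau_a|$ with all coefficients in $\{-1,0,1\}$.

**Lemma 3.** *Let $P\ge2$. Consider a sequence of positive numbers in which each term is at most half its predecessor and lies within a factor $P$ of an element of $\Lambda(\zeta)$. The sequence has length $\tilde O(m\log P)$.*

*Proof.* Goemans' lemma [17] states that a halving sequence of positive $\{-1,0,1\}$-combinations of $p$ fixed numbers has length $O(p\log p)$. Apply it to the elements of $\Lambda(\zeta)$ associated with every $\lceil\log_2(2P^2)\rceil$-th term. ∎

## 3 A Feasibility Test Based on Chains

### 3.1 Cutting Planes

We need the following form of Vaidya's method [24]. We include a proof to cover shallow cuts and the size of the numbers.

**Lemma 4.** *There are an integer constant $c$ and a deterministic procedure with the following behavior for $q\ge1$ and $0<r\le\frac12$. It works in rounds, some of which are internal. In every other round it presents a point $z$ and an ellipsoid $E=\{h:h^THh\le1\}$ with*
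$$z+E\subseteq[-1,1]^q\qquad\text{and}\qquad K\subseteq z+cqE,$$
*where $K$ is the intersection of $[-1,1]^q$ with all halfspaces received so far. It then receives a halfspace $g^Tx\le\gamma$ satisfying*
$$0<r\|g\|_1\le\gamma\le\max_{x\in z+E}g^Tx.$$
*At most $O(q\log(q/r))$ rounds can be completed. Each takes $O(q^3\log(q/r))$ time, and the state consists of $O(q^2)$ numbers.*

*Proof.* Maintain inequalities $a_j^Tx\le\gamma_j$ that are valid for $K$, with $\|a_j\|_1=1$, and a strictly feasible point $z$. Start with the cube and $z=0$. At a strictly feasible point $x$, put
$$\bar a_j=\frac{a_j}{\gamma_j-a_j^Tx},\quad H=\sum_j\bar a_j\bar a_j^T,\quad \sigma_j=\bar a_j^TH^{-1}\bar a_j,\quad Q=\sum_j\sigma_j\bar a_j\bar a_j^T,\quad \Phi=\tfrac12\ln\det H.$$
The scores $\sigma_j$ lie in $(0,1]$ and sum to $q$. Moreover, $\nabla\Phi=\sum_j\sigma_j\bar a_j$ and $Q\preceq\nabla^2\Phi\preceq5Q$ [24].

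Fix a sufficiently small constant $\kappa_0$, and let $\kappa=\min\{\kappa_0,\min_j\sigma_j\}$. We maintain at $z$ the invariant

$$\|\nabla\Phi\|_{Q^{-1}}\le\kappa/2.\tag{3}$$

*A round.* If $\kappa<\kappa_0$, delete a row of smallest score. Otherwise there are at most $q/\kappa_0$ rows. In that case, for $x\in K$, the numbers $t_j=\bar a_j^T(x-z)$ are at most 1, and (3) gives $|\sum_j\sigma_jt_j|\le\frac{\kappa_0}2\|t\|_2$. Hence
$$\kappa_0\|t\|_2\le\sum_j\sigma_j|t_j|\le2q+\tfrac{\kappa_0}2\|t\|_2.$$
This proves $K\subseteq z+cqE$ for $c\ge4/\kappa_0$.

If $z+E$ leaves the cube, use a violated facet as the halfspace. Otherwise present the ellipsoid and receive a halfspace. Normalize $g$ and add the row $g^Tx\le g^Tz+s$, where $s$ is a power of two with $g^TH^{-1}g/s^2\in[5\kappa_0,20\kappa_0]$. This row is valid for $K$ because $s\ge\|g\|_{H^{-1}}$.

*Recentering.* Let $\bar a$ be the added or deleted row, scaled by its slack, and let $\sigma=\bar a^TH^{-1}\bar a\in[\kappa,20\kappa]$. Primes denote quantities after the change. By the Sherman–Morrison formula, the other scores change by amounts $\Delta_j$ with $|\Delta_j|\le2(\bar a_j^TH^{-1}\bar a)^2$. Therefore $|\Delta_j|\le2\sigma\sigma_j$ and $\sum_j|\Delta_j|\le2\sigma$. All new scores are at least $\kappa/2$, and $Q'\succeq Q/2\succeq\kappa H/2$.

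The gradient changes by $\sum_j\Delta_j\bar a_j+\Delta\bar a$, where $|\Delta|\le\sigma$. The $Q'^{-1}$-norm of this change is at most
$$\Bigl(\sum_j\Delta_j^2/\sigma_j'\Bigr)^{1/2}+\sigma\sqrt{2\sigma/\kappa}=O(\kappa),$$
with a constant independent of $\kappa_0$. So the new gradient also has norm $O(\kappa)$.

Within $Q'$-distance $\frac1{10}\sqrt{\kappa/2}$ of $z$, slacks change by at most ten percent. There $\nabla^2\Phi'$ lies between constant multiples of $Q'$. For small $\kappa_0$, the gradient norm is much smaller than this radius. Thus the ball contains the minimizer of the convex function $\Phi'$, and $\Phi'(z)-\min\Phi'=O(\kappa^2)$. A constant number of gradient steps, preconditioned by $Q'$, restores (3) with a factor of two to spare.

*Counting rounds.* We have $\Phi'(z)=\Phi(z)+\frac12\ln(1\pm\sigma)$. So an addition raises $\min\Phi$ by at least $2\kappa_0$, and a deletion lowers it by at most $\kappa_0$. Deletions outnumber additions by at most $2q$. Initially $\min\Phi\ge0$. Since $K\supseteq[-r,r]^q$, we always have $\min\Phi\le\Phi(0)=O(q\log(q/r))$. This bounds the number of rounds.

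*Size of the numbers.* A round changes $H$ and the scores by bounded factors. After $t$ rounds, the scores and the eigenvalues of $H$ therefore lie in $2^{\pm O(t)}$. We can thus round $z$ to $O(t)$ bits without losing (3), using $O(t)$ comparisons per coordinate, and find $s$ likewise. All numbers have size polynomial in $t$, $q$, and the size of the received vectors. ∎

The inclusion $z+E\subseteq[-1,1]^q$ implies $(H^{-1})_{ll}\le1$ for every $l$. Hence *every column of $H^{-1}$ lies in $E$*.

### 3.2 Covering All Subsets

Consider a procedure that presents chains and receives an arbitrary *answer* $w\ge0$ to each. Given $\varepsilon>0$, we say that the answer *covers* $S$ if $S$ fits the chain and
$$\langle w,S\rangle\ge\varepsilon\|w\|_\infty.$$
The empty answer to a chain with one block counts as zero.

**Lemma 5.** *For some $\varepsilon=2^{-O(\log^2k)}<1$ and $R=O(k\log^2k)$, there is a deterministic procedure with the following properties.*

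1. *Each round takes $\tilde O(k^3)$ time and presents at most one chain. The state consists of $O(k^2)$ numbers.*
2. *Whatever the answers, the procedure stops within $R$ rounds.*
3. *When it stops, every subset of $W$ has been covered.*

*Proof.* Run Lemma 4 in $\mathbb R^W$ with $r=\varepsilon/(2k)$. Maintain a partition of $W$, initially into singletons, and a representative of each block. When an ellipsoid is presented, merge two blocks as long as their representatives satisfy

$$(e_v-e_{v'})^TH^{-1}(e_v-e_{v'})<(2ck)^{-2}.\tag{4}$$

We next find $x\in z+E$ whose coordinates on the remaining representatives differ pairwise by at least $\varepsilon$. Call $|x_v-x_{v'}|$ the *gap* of $x$ on the pair $v,v'$.

Any two vectors $x,y$ can be mixed as follows. There is $t\in\{0,1/k^2,\dots,1\}$ such that, on every pair, the gap of $x+ty$ is at least $1/(4k^2)$ times the larger of the gaps of $x$ and $y$. Indeed, if the gap of $y$ is at most half that of $x$, the pair forbids no $t$. Otherwise it forbids an interval shorter than $1/k^2$, and hence at most one candidate. A suitable $t$ can be found in $O(k^2\log k)$ time.

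For each pair of representatives, (4) fails, so column $v$ or column $v'$ of $H^{-1}$ has gap at least $1/(8c^2k^2)$. Mix the columns along a balanced binary tree to obtain $h\in kE$. Then mix $z$ with $h/k$. This gives the required point $x$, with
$$\varepsilon=(4k^2)^{-\lceil\log_2k\rceil-1}/(8c^2k^3).$$

Order the representatives $v_1,\dots,v_p$ by decreasing $x$-value, and present the corresponding chain. If the answer is zero, stop. Otherwise return the halfspace
$$\Bigl\{y:\ \sum_{i<p}w_i(y_{v_i}-y_{v_{i+1}})\le\varepsilon\|w\|_\infty\Bigr\}.$$
At $y=x$ the left side is at least the right side, and the normal vector has $\ell_1$-norm at most $2k\|w\|_\infty$. So Lemma 4 applies and gives the first two properties.

By induction, a set $S$ that is still uncovered is a union of blocks, and its indicator vector $\chi_S$ lies in $K$. Indeed, $0,\chi_S\in K$ implies $\chi_S\in2ckE$, so $S$ does not separate a pair satisfying (4). If the next answer does not cover $S$, then $\chi_S$ also lies in the next halfspace. The final answer is zero and covers every set that fits its chain. ∎

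We call this the *chain procedure*. To test a horizon $\theta$, answer each chain $\mathcal C$ with $d^\theta(\mathcal C)$. A negative entry proves infeasibility. If none occurs, every set is eventually covered, and (2) proves feasibility. This recovers the $\tilde O(m^2k^2)$ test implied by [4].

## 4 A Simple Algorithm with Few Feasibility Tests

In this section the algorithm may ask *questions* of the form "is $\theta$ feasible?".

**Theorem 6.** *The value $\theta^*$ can be computed with $\tilde O(k)$ questions and $\tilde O(m^2k^2+m^2n)$ additional time.*

We run the chain procedure once. For each chain, we raise a lower bound on $\theta^*$ until the values on the chain are nearly non-negative. Solving a quickest flow problem exactly for each chain would be too expensive. We therefore refine its solution only until it can be distinguished from $\theta^*$.

### 4.1 Bounding the Slopes

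For each arc $a$, compute all finite source–sink distances, with respect to $\tau$, in the subgraph of arcs with capacity at least $u_a$. This takes $\tilde O(km^2)$ time. Add $0$ and $\bar\theta$ to the list of distances. Binary search with the test of Section 3 finds consecutive list values
$$\theta^-<\theta^*\le\theta^+$$
in $\tilde O(m^2k^2)$ time. This preprocessing asks no questions.

Let $\beta(S)$ be the largest bottleneck capacity of a path from $S^+\cap S$ to $S^-\setminus S$ with transit time at most $\theta^-$. Put $\beta(S)=0$ if there is no such path. After tabulating these values for source–sink pairs, we can compute $\beta(S)$ in $O(k^2)$ time.

**Lemma 7.** *For $\theta^-<\theta<\theta^+$, some optimal circulation in (1) satisfies $\beta(S)\le x_{a'}\le m\beta(S)$ and $x_a\le x_{a'}$ for all arcs $a$. Consequently, all slopes of $\theta\mapsto d^\theta(S)$ on $[\theta^-,\theta^+]$ lie in $[\beta(S),m\beta(S)]$.*

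*Proof.* Take an optimal circulation and remove its flow on cycles that avoid $a'$. The rest decomposes into source–sink paths of transit time at most $\theta$, closed by $a'$. In particular $x_a\le x_{a'}$.

No list value lies strictly between $\theta^-$ and $\theta^+$, so each of these paths contains an arc of capacity at most $\beta(S)$. Hence $x_{a'}\le m\beta(S)$. If $\beta(S)>0$, the path defining $\beta(S)$ closes a negative cycle. It must contain a saturated arc, so $x_{a'}\ge\beta(S)$. ∎

### 4.2 Approximating a Single Zero

Put $M=4m^2$ and $P=2M^2$.

**Lemma 8.** *Given $S$ and $L$ with $\theta^-\le L<\zeta:=\theta(S)$, one can generate pairs $(\zeta_i,\delta_i)$, $i=0,1,\dots$, such that*

1. *$\zeta\le\zeta_i\le\zeta+\delta_i$;*
2. *$\delta_0\le P(\zeta-L)$ and $\delta_{i+1}\le\delta_i/2$;*
3. *every positive $\delta_i$ lies within a factor $P$ of an element of $\Lambda(\zeta)$.*

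*The first pair takes $\tilde O(m^2)$ time. Each further pair, called a scaling step, takes $\tilde O(mn)$ time.*

*Proof.* By Lemma 7, $\beta:=\beta(S)>0$. In the network of (1), truncate all capacities at $m\beta$ and impose the lower bound $\beta$ on $a'$. Let $\varphi=\max_x\ell_x$, taken over the circulations of this network. By Lemma 7 and continuity, $\varphi(\theta)=d^\theta(S)$ on $[\theta^-,\theta^+]$. Both $\varphi$ and every $\ell_x$ have slope at least $\beta$ on all of $\mathbb R$. Thus $\zeta$ is the unique zero of $\varphi$, and the zero $\zeta_x$ of $\ell_x$ is at least $\zeta$.

Let $e(x,\theta)\ge0$ be the least number such that every residual cycle of $x$ has mean cost at least $-e(x,\theta)$. It is 1-Lipschitz in $\theta$ and computable in $O(mn)$ time [13]. The network has at most $4m$ arcs. Decomposing the difference between an optimal circulation and $x$ into residual cycles gives

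$$0\le\varphi(\theta)-\ell_x(\theta)\le M\beta\,e(x,\theta).\tag{5}$$

Applying (5) at $\zeta$ and at $\zeta_x$ yields $\zeta_x-\zeta\le M\min\{e(x,\zeta),e(x,\zeta_x)\}$. The computable number $\delta(x):=Me(x,\zeta_x)$ therefore satisfies

$$\zeta_x-\zeta\le\delta(x),\qquad \tfrac12e(x,\zeta)\le\delta(x)\le Pe(x,\zeta).\tag{6}$$

Our pairs have the form $(\zeta_x,\delta(x))$, which gives property 1. A positive $e(x,\zeta)$ is an element of $\Lambda(\zeta)$ divided by the number of arcs of a simple cycle, which gives property 3. Start with a basic optimal circulation for the horizon $L$. Then $e(x,\zeta)\le\zeta-L$, so $\delta_0\le P(\zeta-L)$.

It remains to halve $\delta=\delta(x)$. If $\delta=0$, keep $x$. Otherwise put $\eta=\delta/(8M^3)$. One cost scaling phase of Goldberg and Tarjan [7] halves an upper bound on $e(\cdot,\theta)$ in $\tilde O(mn)$ time, for arbitrary real data. For $\theta\in[\zeta_x-\delta,\zeta_x]$ we have $e(x,\theta)\le2\delta$. So $\tilde O(1)$ phases produce a circulation $y$ with $e(y,\theta)\le\eta$. By (5):

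- if $\ell_y(\theta)>0$, then $\zeta<\theta$;
- if $\ell_y(\theta)<-M\beta\eta$, then $\zeta>\theta$;
- otherwise $|\theta-\zeta|\le M\eta$.

After $\tilde O(1)$ bisection steps we have $\theta$ and $y$ with $|\theta-\zeta|\le M\eta$ and $e(y,\theta)\le\eta$. Then (6) gives $\delta(y)\le P(M+1)\eta\le\delta/2$. ∎

By Lemma 3, we reach $\delta_i=0$ after $\tilde O(m)$ steps. All flow values above are integer combinations of capacities and are at most $m\beta$. Hence the size of the pairs is bounded by a polynomial in the input size, independently of $L$ and $i$.

### 4.3 The Algorithm and Its Correctness

Let $\alpha=\varepsilon/k$.

> **Algorithm 1.** Set $L:=\theta^-$ and start the chain procedure. For each presented chain $\mathcal C$:
>
> 1. Choose a member $S$ of $\mathcal C$ with maximum $\beta(S)$.
> 2. If $d^L(S)<0$, generate the pairs of Lemma 8 and inspect the indices $i=1,2,4,\dots$. If $\delta_i>0$, ask whether $\zeta_i$ is feasible. At the first inspected index where $\delta_i=0$ or the reply is "infeasible", set $L:=\zeta_i$ and go on to Step 3.
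> 3. Let $\hat\theta=\max_{C\in\mathcal C}\theta(C)$. If $\hat\theta>L$, find $L'$ with $0\le\hat\theta-L'\le\frac{\alpha}{2m}(\hat\theta-L)$ and set $L:=L'$.
> 4. Answer with $w_i:=\max\{0,d^L(C_i)\}$.
>
> When the chain procedure stops, return $L$.

Step 3 does not compute $\hat\theta$ exactly. Evaluating the chain at a horizon $\theta$ decides whether $\hat\theta>\theta$. Let $D$ be the maximum of $-d^L(C)/\beta(C)$ over the members $C$ with $d^L(C)<0$. By Lemma 7, these denominators are positive and $D/m\le\hat\theta-L\le D$. So bisection on $[L,L+D]$ finds $L'$ with $\tilde O(1)$ evaluations of the chain.

**Lemma 9.** *Algorithm 1 returns $\theta^*$ and uses numbers of polynomial size. This remains true if some infeasible horizons are wrongly declared feasible.*

*Proof.* Step 2 terminates because $\delta_i$ eventually vanishes. The value $L$ never decreases and never exceeds $\theta^*$. After Step 2 we have $d^L(S)\ge0$.

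Suppose Step 3 changes $L$, and put $\Delta=\hat\theta-L$. Then $L'-L\ge\Delta/2$, and Lemma 7 gives
$$d^{L'}(S)\ge\beta(S)\Delta/2,\qquad d^{L'}(C)\ge-\alpha\beta(S)\Delta/2\quad\text{for all }C\in\mathcal C.$$
So in Step 4 every entry of $d^L(\mathcal C)$ is at least $-\alpha\|w\|_\infty$. The same holds trivially if Step 3 does nothing.

Some answer covers $S^*$. At that moment, (2) gives
$$\varepsilon\|w\|_\infty\le\langle w,S^*\rangle\le d^L(S^*)+k\alpha\|w\|_\infty.$$
Hence $d^L(S^*)\ge0$, and $L=\theta^*$.

Step 2 sets $L$ to a number of polynomial size. By (1), Step 3 replaces $L$ by an affine function of $L$ whose coefficients have size polynomial in the input. The size of $L$ thus grows only additively over the at most $R$ chains. ∎

### 4.4 Bounding the Number of Scaling Steps

**Lemma 10.** *If all replies are correct, Algorithm 1 performs $\tilde O(m)$ scaling steps in total.*

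*Proof.* Consider an execution of Step 2 that raises $L$ to $L'\ge\zeta$. If it receives no reply "feasible", it performs one scaling step. Otherwise let $i$ be the last index with that reply. The execution performs $2i$ steps, and
$$0\le\theta^*-\zeta\le\delta_i,\qquad \delta_i>0.$$

Put $p=\lceil\log_2(2P)\rceil$, and mark the numbers $\delta_j$ with $p\le j\le i-p$. By Lemma 8, each marked number satisfies

$$2P(\theta^*-L')\ \le\ 2P(\theta^*-\zeta)\ \le\ \delta_j\ \le\ \theta^*-L.\tag{7}$$

The element of $\Lambda(\zeta)$ associated with $\delta_j$ is at least $\delta_j/P$. By (7), replacing $\zeta$ with $\theta^*$ changes that element by at most half its value. So $\delta_j$ lies within a factor $2P$ of an element of $\Lambda(\theta^*)$.

The outer inequalities in (7) show that the marked numbers of *all* executions, in chronological order, form one halving sequence. By Lemma 3 there are $\tilde O(m)$ of them. The number of steps in an execution is at most twice its number of marks plus $4p$. There are at most $R=\tilde O(m)$ executions, and the claim follows. ∎

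*Proof of Theorem 6.* Each of the $\tilde O(k)$ chains causes $\tilde O(1)$ questions and $\tilde O(km^2)$ work outside the scaling steps. By Lemmas 8 and 10, the scaling steps take $\tilde O(m^2n)$ time in total. Correctness is Lemma 9. ∎

## 5 A Refined Algorithm with Tentative Replies

A separate feasibility test for each question would cost $\tilde O(m^2k^3)$ in total. The next theorem removes one factor of $k$.

**Theorem 11.** *Let $X$ be a deterministic algorithm that, given correct replies, halts within $T$ operations and $N=\tilde O(k)$ questions, where $T$ and $N$ are known. Then its output can be computed in $\tilde O(T+m^2k^2)$ time without asking any questions.*

We tentatively reply "feasible" and check these replies by incomplete tests of increasing length. An incomplete test may miss a wrong reply. When a longer test discovers the error, the shorter test is known to have run at an infeasible horizon, so its progress can be kept. This limits how often each test can be corrected.

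### 5.1 Probes

Call a state $G$ of the chain procedure *sound* if the answers leading to it have not covered $S^*$. The initial state is sound. By Lemma 5, the procedure has not stopped in a sound state.

To *probe* a horizon $U$ from $G$ for $t$ rounds, copy $G$ and continue the procedure for $t$ rounds, or until it stops, answering each chain with $d^U(\mathcal C)$. If a negative entry appears, abandon the probe; we say that it *refutes* $U$. A probe takes $\tilde O(tkm^2)$ time, and a refuted horizon is infeasible.

**Observation 12.** *Let $G$ be sound and $U<\theta^*$. If a probe of $U$ from $G$ does not refute $U$, then it completes all $t$ rounds and ends in a sound state.*

*Proof.* Since $d^U(S^*)<0$, inequality (2) shows that none of its answers covers $S^*$. ∎

### 5.2 The Simulation

Let $h\ge1$ be minimal with $2^h\ge\max\{2N,R\}$. Divide the execution of $X$ into *slices*. A slice ends after one question and its reply, or after $\lceil2T/2^h\rceil$ operations, whichever comes first. If $X$ has halted or cannot continue, it idles. With correct replies, $X$ halts within $2^h$ slices. We log its memory writes, so that slices can be undone.

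The simulation keeps a known infeasible horizon $\theta_{\rm inf}$, initially $0$. It also keeps states $G_0,\dots,G_h$ of the chain procedure, each starting as the initial state. It calls $\mathrm{Advance}(h)$.

> **Algorithm 2: $\mathrm{Advance}(j)$.** Repeat the following *attempt* until it returns.
>
> 1. If $j=0$, run one slice. To a question about $\theta$, reply "infeasible" if $\theta\le\theta_{\rm inf}$ and "feasible" otherwise. Set $U:=\theta$ if the reply "feasible" was given, and $U:=\infty$ in all other cases.
> 2. If $j>0$, call $\mathrm{Advance}(j-1)$ twice. Let $(U,G')$ be a returned pair with the smaller first entry.
> 3. If $U=\infty$, return $(\infty,G_j)$.
> 4. Probe $U$ from $G_j$ for $2^j$ rounds. If $U$ is not refuted, return $U$ and the final state of the probe.
> 5. Otherwise the attempt *fails*. Set $\theta_{\rm inf}:=\max\{\theta_{\rm inf},U\}$. If $j>0$, set $G_{j-1}:=G'$. Undo the $2^j$ slices of this attempt.

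Undoing affects only the memory of $X$. A call at level $j$ advances $X$ by $2^j$ slices and returns the smallest horizon declared feasible in them.

### 5.3 Bounding the Number of Attempts

**Lemma 13.** *The states $G_0,\dots,G_h$ are always sound. For each $j\ge1$, at most $R/2^{j-1}$ attempts at level $j$ fail during the whole simulation.*

*Proof.* The state $G_{j-1}$ changes only when an attempt at level $j$ fails. In that event $U<\theta^*$, and $G'$ came from a probe of the same $U$ that did not refute it. That probe took place during the current attempt, so it started from the current $G_{j-1}$.

By induction and Observation 12, $G'$ is sound and lies $2^{j-1}$ rounds beyond $G_{j-1}$. No run of the chain procedure exceeds $R$ rounds, which gives the bound. ∎

*Proof of Theorem 11.* Let $a_j$ be the total number of attempts at level $j$. By Lemma 13,
$$a_h\le1+R/2^{h-1},\qquad a_j\le2a_{j+1}+R/2^{j-1}\quad(1\le j<h).$$
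A call at level 0 fails at most once, since the repeated question receives the reply "infeasible". Thus $a_0\le4a_1$. As $R\le2^h$, it follows that $2^ja_j=O(h2^h)$ for every $j$.

Running and undoing slices therefore takes $O(h(T+2^h))$ time. The probes have $O(h^22^h)=\tilde O(k)$ rounds in total, so they take $\tilde O(m^2k^2)$ time.

Every reply "infeasible" is correct. Let $U$ be the horizon returned at level $h$. If $U<\theta^*$, Observation 12 would give a sound state after $2^h\ge R$ rounds, contradicting Lemma 5. Hence $U\ge\theta^*$, and all replies in the surviving $2^h$ slices are correct. So $X$ has halted with its correct output. ∎

## 6 Computing the Transshipment

Following Schlöter and Skutella [20], we obtain the transshipment as a convex combination of the flows in Lemma 2. The feasibility test does not directly supply the coefficients, because it merges terminals. We find them as follows.

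**Theorem 14.** *Let $f\ge0$ be submodular on $W$ with $f(\emptyset)=f(W)=0$. With $\tilde O(k^2)$ evaluations and $\tilde O(k^4)$ further operations, one can write $0$ as a convex combination of $\tilde O(k)$ greedy vectors of $f$, each given with its order.*

One run of the chain procedure reveals coordinates in which this problem is well conditioned. A second cutting plane run, in these coordinates, collects the greedy vectors.

### 6.1 A Reference Order

A set *separates* two elements if it contains exactly one of them.

**Lemma 15.** *For some known $\Gamma=2^{O(\log^2k)}\ge1$, one can find within the bounds of Theorem 14 an order $v_1,\dots,v_k$, with prefixes $T_1,\dots,T_k$, such that*
$$f(S)\ge f(T_i)/\Gamma\qquad\text{whenever $S$ separates $v_i$ and $v_{i+1}$.}$$

*Proof.* Run the chain procedure with the answers $f(\mathcal C)$. List the members of all presented chains as $X_1,\dots,X_N$, in non-decreasing order of $f$. Here $N=\tilde O(k^2)$. Every singleton is covered, so the listed sets separate all pairs. Order $W$ lexicographically: $v$ precedes $v'$ if the first listed set that separates them contains $v$.

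Fix $i$, and let $X_j$ be the first set separating $v_i$ and $v_{i+1}$. Then
$$T_i=X_1\circ_1\bigl(X_2\circ_2\cdots(X_{j-1}\circ_{j-1}X_j)\cdots\bigr),$$
where $\circ_l$ is $\cap$ if $v_i\in X_l$ and $\cup$ otherwise. Indeed, the right side is a prefix that contains $v_i$ but not $v_{i+1}$. Since $f$ is submodular and non-negative, both $f(X\cap Y)$ and $f(X\cup Y)$ are at most $f(X)+f(Y)$. Hence $f(T_i)\le Nf(X_j)$.

Now let $S$ separate $v_i$ and $v_{i+1}$, and take a chain whose answer $w$ covers $S$. Since $S$ fits this chain, one of its members also separates the pair. By (2),
$$f(S)\ge\varepsilon\|w\|_\infty\ge\varepsilon f(X_j).$$
So $\Gamma=N/\varepsilon$ works. ∎

Let $J=\{i:f(T_i)>0\}$. If $J$ is empty, the reference order has greedy vector $0$ and we are done. Otherwise, the prefixes $T_i$ with $i\notin J$ cut the reference order into segments. Call an order *admissible* if it only permutes elements within segments. For its greedy vector $y$, define $a(y)\in\mathbb R^J$ by
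$$a(y)_i=y(T_i)/f(T_i).$$
Then $a(y)_i\le1$ for $i\in J$, and $y(T_i)=0$ for $i\notin J$. Put $\gamma=1/(4k\Gamma)$.

**Lemma 16.** *Given $\xi\in\mathbb R^J\setminus\{0\}$, one can find with $k$ evaluations an admissible order whose greedy vector $y$ satisfies*
$$a(y)^T\xi>\gamma\,\|a(y)\|_1\|\xi\|_\infty.$$

*Proof.* Scale $\xi$ so that $\|\xi\|_\infty=1$. Put $\xi'=\xi+\gamma\mathbf 1$ and $x=\sum_{i\in J}\xi'_i\chi_{T_i}/f(T_i)$. Sort each segment by decreasing $x$-value. Let $v'_1,\dots,v'_k$ be the resulting order, with prefixes $C_l$ and greedy vector $y$, and write $a=a(y)$. Then
$$a^T\xi'=y^Tx=\sum_{l<k}f(C_l)\,(x_{v'_l}-x_{v'_{l+1}}).$$
All terms are non-negative, since those at segment boundaries vanish.

For $i\in J$, the elements $v_i$ and $v_{i+1}$ lie in one segment, and their $x$-values differ by $|\xi'_i|/f(T_i)$. By Lemma 15, the terms between their positions sum to at least $|\xi'_i|/\Gamma$. Hence $a^T\xi'\ge(1-\gamma)/\Gamma$.

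Since every $a_i\le1$, we have $\sum_ia_i\le2k-\|a\|_1$. Therefore
$$a^T\xi\ \ge\ \frac{1-\gamma}{\Gamma}-2k\gamma+\gamma\|a\|_1\ >\ \gamma\|a\|_1.\qquad∎$$

### 6.2 Proofs of Theorem 14 and Theorem 1

*Proof of Theorem 14.* Put $\rho=1/(8c^2k^2)$ and $r=\gamma\rho$. Run Lemma 4 in $\mathbb R^J$. When an ellipsoid is presented, inspect the points $z$ and $z+H^{-1}e_l$ for $l\in J$. All of them lie in $z+E$. If one of them, say $\xi$, has $\|\xi\|_\infty\ge\rho$, apply Lemma 16. Return the halfspace $g^Tx\le r$, where $g=a(y)/\|a(y)\|_1$. This is allowed because $g^T\xi>r$.

After $N=\tilde O(k)$ halfspaces, no inspected point qualifies. Then $\|z\|_\infty<\rho$ and $(H^{-1})_{ll}<2\rho$ for all $l$. Every $x\in K$ therefore has $\|x\|_\infty<\rho+ck\sqrt{2\rho}<1$. By convexity, the entire polyhedron $\{x:g_j^Tx\le r\text{ for all }j\}$ lies in the cube.

We extract a positive dependence among the $g_j$ from an approximate analytic center of this polyhedron. Put $s_j=r-g_j^Tx$ and $F(x)=-\sum_j\ln s_j$. All slacks are at most 2, so $F(0)-\min F\le N\ln(2/r)=\tilde O(k)$. Starting from $x=0$, compute
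$$h=-(\nabla^2F)^{-1}\nabla F,\qquad \nu^2=\sum_j(g_j^Th/s_j)^2.$$
While $\nu\ge\frac12$, move to $x+th$, where $t$ is a power of two with $t\nu\in[\frac18,\frac14]$. This lowers $F$ by at least $t\nu^2-(t\nu)^2\ge\frac1{32}$. Since $F\le F(0)$, all slacks stay above $(r/2)^N$. We can therefore round each iterate to $\tilde O(k)$ bits and keep half of the decrease.

After $\tilde O(k)$ iterations of cost $\tilde O(k^3)$ each, we have $\nu<\frac12$. The numbers $\lambda_j=(1+g_j^Th/s_j)/s_j$ are then positive, and
$$\sum_j\lambda_jg_j=\nabla F+(\nabla^2F)h=0.$$
Let $y^j$ be the greedy vector that produced $g_j$. The vector $\sum_j\lambda_jy^j/\|a(y^j)\|_1$ has sum zero on every $T_i$, so it is zero. Normalizing the coefficients finishes the proof. All numbers have size polynomial in $k$ and the size of the values of $f$. ∎

*Proof of Theorem 1.* Carry out the preprocessing of Section 4.1, and apply Theorem 11 to Algorithm 1 with the bounds of Theorem 6. This yields $\theta^*$ in $\tilde O(m^2k^2+m^2n)$ time. The only wrong replies in the simulation declare an infeasible horizon feasible. By Lemma 9, the numbers therefore have polynomial size even in slices that are later undone.

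Next apply Theorem 14 to $f=d^{\theta^*}$. Since $k\le2m$, this takes $\tilde O(m^2k^2)$ time. It gives a convex combination $\sum_j\mu_jy^j=0$ of $\tilde O(k)$ greedy vectors.

For each $j$, Lemma 2 provides a flow over time with horizon $\theta^*$ and net outflow vector $y^j+b$. Computing these flows takes $\tilde O(m^2k^2)$ time in total. Their convex combination with coefficients $\mu_j$ respects capacities and flow conservation, and its net outflow vector is $b$. It is a quickest transshipment. ∎
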